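# A Short Proof of the Optimality of Tensor-Train Orthogonal Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Zhou, Zhang, Zheng and Wang that tensor-train orthogonal iteration (TTOI) estimates a tensor of low tensor-train rank at the minimax rate. After initialization, no singular value decomposition in TTOI truncates anything. We use this to bound the error of a whole update by one low-rank projection of the noise. Two scalar inequalities then control all iterations, and the noise is handled by one union bound. The lower bound reduces to estimating independent signs. We recover the deterministic, probabilistic and minimax statements in full, and the constant in the spiked-model upper bound becomes logarithmic, instead of exponential, in the order of the tensor.

## 1 Introduction

The number of entries of a tensor grows exponentially with its order, so estimating a high-order tensor calls for structure. A common choice is the tensor-train (TT) format (Oseledets, 2011), in which $\mathcal X\in\mathbb R^{p_1\times\cdots\times p_d}$, $d\ge2$, is written as
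$$
\mathcal X_{i_1,\dots,i_d}=\mathcal G_{1,[:,i_1,:]}\,\mathcal G_{2,[:,i_2,:]}\cdots\mathcal G_{d,[:,i_d,:]},\qquad \mathcal G_k\in\mathbb R^{r_{k-1}\times p_k\times r_k},\quad r_0=r_d=1. \tag{1}
$$
The total number of entries in the cores $\mathcal G_k$ is only
$$
D=\sum_{k=1}^d p_kr_{k-1}r_k .
$$
We assume throughout that
$$
r_k\le p_kr_{k-1},\qquad r_{k-1}\le p_kr_k\qquad(1\le k\le d). \tag{2}
$$
These inequalities hold for the TT-rank of every nonzero tensor, and the algorithm below is undefined without them.

### 1.1 Problem Formulation

The data are $\mathcal Y=\mathcal X+\mathcal Z$, with $\mathcal X$ as in (1) and $\mathcal Z$ a noise tensor. Zhou, Zhang, Zheng and Wang (2022), cited below as [ZZZW], proposed TTOI for estimating $\mathcal X$. Their main result has three parts.

1. If the current factors are within a constant angle of their targets, the error of the next update is bounded by projections of $\mathcal Z$ ([ZZZW, Theorem 3.1]).
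2. Under $\sigma$-sub-Gaussian noise and a signal strength condition, every update has squared error at most $C_d\sigma^2D$ with high probability ([ZZZW, Theorem 4.1 and Corollary 4.1]).
3. Every estimator has worst-case risk at least $c_d\sigma^2D$ ([ZZZW, Theorem 4.2]).

We prove all three without using any lemma of that paper.

### 1.2 Our Contributions

The original proof treats each singular value decomposition (SVD) in the algorithm as a matrix perturbation problem. It carries lower bounds on singular values through products of estimated factors, by induction over the modes and over the iterations. We avoid this in four ways.

First, we analyze an update by an exact identity. The matrix whose rank-$r_k$ SVD is taken has only $r_k$ rows or columns. Hence the discarded part of the projected signal equals minus the discarded part of the projected noise. These parts add up to one projection of $\mathcal Z$, of TT-rank at most $(2r_1,\dots,2r_{d-1})$.

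Second, we track one angle per iteration instead of one per core. A small angle gives a small error at the next update, and a small error gives a small angle. The bounds on the individual cores, which are the longest step towards the upper bound in [ZZZW], become a consequence of it. The initial angle is bounded by one orthogonal sum.

Third, every noise quantity we need is a maximum of linear forms in $\mathcal Z$. A scalar tail bound and one net therefore replace the five-part concentration lemma of [ZZZW] and the Hanson–Wright inequality behind it.

Fourth, the parameter class contains a hypercube of dimension at least $D/d$. The lower bound then needs no Grassmannian packing, random matrix estimates or Fano inequality.

The constants also improve. The proof in [ZZZW] regards $d$ as fixed and absorbs powers $(4/3)^{d-1}$ and $(4/3)^{(d-1)/2}$ into the error constant $C_d$ and the signal strength constant $C_{\rm gap}$. We obtain $C_d=O(\log d)$ and $C_{\rm gap}=O(\sqrt{d\log d})$.

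### 1.3 Related Literature

The closest work is [ZZZW], and we know of no other proof of its results on TTOI. From it we keep the splitting of the error along the nested right subspaces, the product of cosines in (8) below, and the idea of varying one core in the lower bound. The absence of truncation is also used there, to prove that the approximation error decreases, though not to bound the estimation error. It is familiar from the orthogonalization step of alternating least squares (Holtz et al., 2012).

Nested projections are standard in numerical work on tensor trains. Ours are those of Lubich et al. (2015), and the projection of the noise in Section 6.2 has the form of their tangent-space projector, with left and right factors taken from consecutive iterates. The orthogonal sum used for the initialization is the device behind the TT-SVD error bound of Oseledets (2011). Inequality (14), which we reprove in one line, is from Zhang and Xia (2018, Lemma 6).

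On the statistical side, Luo et al. (2021) and Han et al. (2022) measure noise in the Tucker format by its largest inner product with a low-rank tensor. Covering tensor trains core by core follows Rauhut et al. (2017). Restriction to a linear subspace is used for matrix lower bounds by Candès and Plan (2011), and the hypercube method is due to Assouad (1983).

Later guarantees for TT estimation concern other procedures. They include completion, sensing and regression (Cai et al., 2022; Qin et al., 2024; Qin and Zhu, 2024), the last two with polynomial dependence on $d$, and a different orthogonal iteration for order three (Patarusau et al., 2025).

### 1.4 Organization

Section 2 fixes notation and recalls TTOI. Section 3 states the deterministic bounds, and Section 4 the bounds for the spiked tensor model. Section 5 gives an application to Markov chains. Section 6 contains the proofs.

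## 2 Procedure of Tensor-Train Orthogonal Iteration

### 2.1 Notation and Preliminaries

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product. A matrix $A$ has column space $\operatorname{col}A$ and singular values $s_1(A)\ge s_2(A)\ge\cdots$, continued by zeros. The matrices $\mathrm{SVD}^L_r(A)$ and $\mathrm{SVD}^R_r(A)$ hold $r$ leading left and right singular vectors, with ties broken arbitrarily. For $U,\widehat U$ of equal size with orthonormal columns,
$$
\|\sin\Theta(\widehat U,U)\|=\max\{\|(I-\widehat U\widehat U^\top)u\|:u\in\operatorname{col}U,\ \|u\|\le1\}.
$$
All projections are orthogonal, and $P\le P'$ denotes inclusion of ranges. The successive differences in a chain of projections are projections with mutually orthogonal ranges.

For $0\le k\le d$, the unfolding $[\mathcal T]_k$ has rows indexed by $(i_1,\dots,i_k)$ and columns by $(i_{k+1},\dots,i_d)$, earlier indices running faster. For square matrices $M,N$,
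$$
\begin{aligned}
[\mathcal T']_{k-1}=M[\mathcal T]_{k-1}&\iff[\mathcal T']_k=(I_{p_k}\otimes M)[\mathcal T]_k,\\
[\mathcal T']_k=[\mathcal T]_kN&\iff[\mathcal T']_{k-1}=[\mathcal T]_{k-1}(N\otimes I_{p_k}).
\end{aligned} \tag{3}
$$
In each line the two sides are the same entrywise equation, in which the index $i_k$ is left untouched.

The main proofs use three textbook facts.

- *Weyl's inequality:* $|s_j(A+B)-s_j(A)|\le\|B\|$.
- *The volume bound:* the unit ball of an $n$-dimensional normed space contains an $\varepsilon$-net of at most $(1+2/\varepsilon)^n$ points.
- *The Chernoff bound:* if $\mathbb Ee^{az}\le e^{\sigma^2a^2/2}$ for all $a$, then $\mathbb P(z>u)\le e^{-u^2/(2\sigma^2)}$ for $u>0$.

### 2.2 The Procedure

TTOI computes matrices $\widehat U_k\in\mathbb R^{r_{k-1}p_k\times r_k}$ and $\widehat V_{k+1}\in\mathbb R^{p_{k+1}r_{k+1}\times r_k}$ with orthonormal columns, for $1\le k\le d-1$. Starting from $L_0=R_d=1$, put
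$$
\bar L_k=I_{p_k}\otimes L_{k-1},\quad L_k=\bar L_k\widehat U_k,\qquad
\bar R_k=R_{k+1}\otimes I_{p_{k+1}},\quad R_k=\bar R_k\widehat V_{k+1}.
$$
These also have orthonormal columns. In [ZZZW], $L_k$ and $R_k$ are called $\widehat U^{(L)}_{{\rm prod},k}$ and $\widehat V^{(R)}_{{\rm prod},k+1}$. Each step below uses the most recent factors.

- **Initialization by TT-SVD ($t=0$).** For $k=1,\dots,d-1$, set $\widehat U_k=\mathrm{SVD}^L_{r_k}(\bar L_k^\top[\mathcal Y]_k)$.
- **Backward update ($t=1,3,\dots$).** For $k=d-1,\dots,1$, set $\widehat V_{k+1}=\mathrm{SVD}^R_{r_k}(L_k^\top[\mathcal Y]_k\bar R_k)$.
- **Forward update ($t=2,4,\dots$).** For $k=1,\dots,d-1$, set $\widehat U_k=\mathrm{SVD}^L_{r_k}(\bar L_k^\top[\mathcal Y]_kR_k)$.

The estimate after iteration $t$ is given by
$$
[\widehat{\mathcal X}^{(t)}]_{d-1}=L_{d-1}L_{d-1}^\top[\mathcal Y]_{d-1}\quad(t\text{ even}),\qquad
[\widehat{\mathcal X}^{(t)}]_1=[\mathcal Y]_1R_1R_1^\top\quad(t\text{ odd}).
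$$
The implementation in [ZZZW] obtains $\bar L_k^\top[\mathcal Y]_k$ by reshaping $L_{k-1}^\top[\mathcal Y]_{k-1}$, which has the same entries. Our bounds hold for all $t$ at once, so the stopping rule plays no role.

**Remark 2.1 (Symmetry).** Reversing the order of the modes exchanges the forward and backward updates. Our analysis of an update uses only that its input factors have orthonormal columns. It therefore suffices to treat one direction.

## 3 Theoretical Analysis

### 3.1 A Representation Lemma

Fix an even $t\ge0$. Take $L_k$ from iteration $t$ and $R_k$ from iteration $t+1$. Define projections on $\mathbb R^{p_1\times\cdots\times p_d}$ by $P_0=Q_d=I$ and
$$
[P_k\mathcal T]_k=L_kL_k^\top[\mathcal T]_k,\qquad[Q_k\mathcal T]_k=[\mathcal T]_kR_kR_k^\top\qquad(1\le k\le d-1).
$$
Thus $\widehat{\mathcal X}^{(t)}=P_{d-1}\mathcal Y$ and $\widehat{\mathcal X}^{(t+1)}=Q_1\mathcal Y$. The signal subspaces are
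$$
\mathcal S_k=\{\mathcal T:[\mathcal T]_k=[\mathcal X]_kN\text{ for some matrix }N\}.
$$

**Lemma 3.1 (Representation by nested projections).**

(a) We have $P_0\ge\cdots\ge P_{d-1}$, $\ Q_1\le\cdots\le Q_d$, and $\mathcal S_1\supseteq\cdots\supseteq\mathcal S_{d-1}$.

(b) For $1\le k\le d-1$, both $Q_k$ and $Q_{k+1}$ commute with $P_k$ and map $\mathcal S_k$ into itself.

(c) For $1\le k\le d-1$,
$$
P_k(Q_{k+1}-Q_k)\mathcal Y=0. \tag{4}
$$

We prove the lemma in Section 6.1.

**Remark 3.1 (Approximation error).** By (4) and (a),
$$
\|P_kQ_{k+1}\mathcal Y\|_{\rm F}=\|P_kQ_k\mathcal Y\|_{\rm F}\le\|P_{k-1}Q_k\mathcal Y\|_{\rm F}.
$$
Chaining these from $k=d-1$ to $k=1$ gives $\|\widehat{\mathcal X}^{(t)}\|_{\rm F}\le\|\widehat{\mathcal X}^{(t+1)}\|_{\rm F}$. Each estimate is a projection of $\mathcal Y$, so $\|\mathcal Y-\widehat{\mathcal X}^{(t)}\|_{\rm F}^2=\|\mathcal Y\|_{\rm F}^2-\|\widehat{\mathcal X}^{(t)}\|_{\rm F}^2$ is nonincreasing in $t$. This is [ZZZW, Theorem 3.2].

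### 3.2 Deterministic Upper Bounds

We measure the noise by
$$
\xi=\max\{\langle\mathcal Z,\mathcal T\rangle:\|\mathcal T\|_{\rm F}\le1,\ \operatorname{rank}[\mathcal T]_k\le2r_k\text{ for }1\le k\le d-1\}.
$$
For even $t$, we measure the accuracy of the factors by the sine of one angle,
$$
\theta_t=\max\{\|(I-L_kL_k^\top)u\|:1\le k\le d-1,\ u\in\operatorname{col}[\mathcal X]_k,\ \|u\|\le1\}. \tag{5}
$$
Applying this column by column shows that $\theta_t$ is the smallest nonnegative number for which
$$
(1-\theta_t^2)\|\mathcal T\|_{\rm F}^2\le\|P_k\mathcal T\|_{\rm F}^2\qquad\text{for all }k\text{ and all }\mathcal T\in\mathcal S_k. \tag{6}
$$

To state the results in their original form, we also need the quantities of [ZZZW]. For even $t$, the angles of the individual cores are measured by
$$
\delta_t=\max_{1\le k\le d-1}\|\sin\Theta(\widehat U_k,\widetilde U_k)\|,\qquad\widetilde U_k=\mathrm{SVD}^L_{r_k}(\bar L_k^\top[\mathcal X]_k).
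$$
For odd $t$, define $\theta_t$ and $\delta_t$ with $R_k,\bar R_k,\widehat V_{k+1},[\mathcal X]_k^\top$ in place of $L_k,\bar L_k,\widehat U_k,[\mathcal X]_k$. Finally, using the most recent factors at the end of iteration $t\ge1$, let
$$
\begin{aligned}
A_k^{(t)}&=\|L_k^\top[\mathcal Z]_k\bar R_k\|_{\rm F}^2,&B^{(t)}&=\|[\mathcal Z]_1R_1\|_{\rm F}^2&&(t\text{ odd}),\\
A_k^{(t)}&=\|\bar L_k^\top[\mathcal Z]_kR_k\|_{\rm F}^2,&B^{(t)}&=\|L_{d-1}^\top[\mathcal Z]_{d-1}\|_{\rm F}^2&&(t\text{ even}).
\end{aligned}
$$

**Theorem 3.1 (One update).** For every $\mathcal Z$ and every $t\ge0$,
$$
(1-\theta_t^2)\,\|\widehat{\mathcal X}^{(t+1)}-\mathcal X\|_{\rm F}^2\le\min\Big\{\xi^2,\ \sum_{k=1}^{d-1}A_k^{(t+1)}+B^{(t+1)}\Big\}. \tag{7}
$$
Each of $A_k^{(t+1)}$ and $B^{(t+1)}$ is at most $\xi^2$, and
$$
(1-\delta_t^2)^{d-1}\le1-\theta_t^2\le1-\delta_t^2. \tag{8}
$$
In particular, if $\delta_t\le c_0<1$, then
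$$
\|\widehat{\mathcal X}^{(t+1)}-\mathcal X\|_{\rm F}^2\le(1-c_0^2)^{-(d-1)}\Big(\sum_{k=1}^{d-1}A_k^{(t+1)}+B^{(t+1)}\Big). \tag{9}
$$

Section 6.2 contains the proof.

**Remark 3.2 (The constant in (9)).** Inequality (9) is [ZZZW, Theorem 3.1], for both directions. There $c_0$ is a fixed constant, and the same power of $1-c_0^2$ is absorbed into $C_d$. Some dependence on $c_0$ is necessary. Take $d=2$, $r_1=1$, $\mathcal Y=\operatorname{diag}(a^2,0)$ and $\mathcal X=uu^\top$, where $u=(a,\sqrt{1-a^2})^\top$ and $0<a<1$. Then $1-\delta_0^2=a^2$ and the squared error is $1-a^4$, while $A_1^{(1)}+B^{(1)}=2a^2(1-a^2)$.

Next we treat all iterations together. Let $\lambda_k=s_{r_k}([\mathcal X]_k)$ and $\lambda=\min_k\lambda_k$. With the factors of the initialization, let $\eta_k=\|\bar L_k^\top[\mathcal Z]_k\|$.

**Theorem 3.2 (All iterations).** Suppose $\lambda>0$. Then
$$
\theta_0^2\le4\sum_{k=1}^{d-1}\frac{\eta_k^2}{\lambda_k^2},\qquad\theta_t\le\frac{\|\widehat{\mathcal X}^{(t)}-\mathcal X\|_{\rm F}}{\lambda}\quad(t\ge1). \tag{10}
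$$
If moreover $\sum_k\eta_k^2/\lambda_k^2\le1/16$ and $\lambda\ge3\xi$, then for all $t\ge0$,
$$
\theta_t\le\tfrac12,\qquad\|\widehat{\mathcal X}^{(t+1)}-\mathcal X\|_{\rm F}^2\le\tfrac43\xi^2 .
$$

This is proved in Section 6.3.

## 4 TTOI for the Spiked Tensor Model

In the spiked tensor model, the entries of $\mathcal Z$ are independent, centered and $\sigma$-sub-Gaussian, with $\sigma>0$. Multiplying their moment generating functions gives
$$
\mathbb Ee^{\langle\mathcal Z,\mathcal T\rangle}\le e^{\sigma^2\|\mathcal T\|_{\rm F}^2/2}\qquad\text{for every fixed }\mathcal T. \tag{11}
$$
The upper bound uses only this property. Write $\ell=\log(1+4d)$ and $q_k=p_{k+1}\cdots p_d$.

**Theorem 4.1 (Upper bound).** Assume (11), and let $C_{\rm gap}=16\sqrt{d\ell}$. Suppose
$$
\lambda_k\ge C_{\rm gap}\big(\sqrt D+\sqrt{q_k}\big)\sigma\qquad(1\le k\le d-1).
$$
Then, with probability at least $1-e^{-D}$,
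$$
\|\widehat{\mathcal X}^{(t)}-\mathcal X\|_{\rm F}^2\le54\,\ell\,\sigma^2D\qquad\text{for all }t\ge1 .
$$
On the same event, $\delta_t\le1/2$ for all $t\ge0$, and $\max\{A_k^{(t)},B^{(t)}\}\le40\,\ell\,\sigma^2D$ for all $k$ and all $t\ge1$.

Since $D\ge\min_kp_k$, this contains Theorem 4.1 and Corollary 4.1 of [ZZZW]. The proof is in Section 6.4.

For the lower bound, let $\lambda_1,\dots,\lambda_{d-1}$ be arbitrary positive numbers. Let $\mathcal F$ be the class of tensors of the form (1) with $s_{r_k}([\mathcal X]_k)\ge\lambda_k$ for all $k$.

**Theorem 4.2 (Lower bound).** Assume (2), and let $\mathcal Z$ have independent $N(0,\sigma^2)$ entries. For an absolute constant $c>0$,
$$
\inf_{\widehat{\mathcal X}}\sup_{\mathcal X\in\mathcal F}\mathbb E\|\widehat{\mathcal X}-\mathcal X\|_{\rm F}^2\ge\frac cd\,\sigma^2D .
$$

Gaussian noise is $\sigma$-sub-Gaussian, and the rank conditions of [ZZZW, Theorem 4.2] imply (2). Hence that theorem follows. We give the proof in Section 6.5.

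## 5 Discussion and an Additional Application

The bound (7) needs only the single noise quantity $\xi$, which can be controlled without independent entries. As an example, consider the generative Markov model of [ZZZW, Section 5]. Here $\mathcal X$ is a transition tensor of the form (1). For each history $h=(i_1,\dots,i_{d-1})$ one draws $n$ next states, all independently, and $\mathcal Y$ is the tensor of empirical frequencies.

For fixed $\mathcal T$, the variable $\langle\mathcal Z,\mathcal T\rangle$ is a sum of independent centered terms, one per draw. A term with history $h$ lies in an interval of length $\sqrt2\|\mathcal T_{[h,:]}\|/n$. Hoeffding's lemma states that a centered variable $z$ in an interval of length $b$ has $\mathbb Ee^z\le e^{b^2/8}$. It gives (11) with $\sigma^2=1/(2n)$.

Now apply (7), (8) and the bound on $\xi$ in (15) below. With probability at least $1-e^{-2D}$, the condition $\delta_0\le c_0$ implies
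$$
\|\widehat{\mathcal X}^{(1)}-\mathcal X\|_{\rm F}^2\le20\,\ell\,(1-c_0^2)^{-(d-1)}D/n .
$$
Projecting the fibers onto the probability simplex cannot increase the error. This gives [ZZZW, Proposition 5.2] without its factor $\max_kr_k$.

## 6 Proofs

### 6.1 Proof of Lemma 3.1

By (3),
$$
[P_{k-1}\mathcal T]_k=\bar L_k\bar L_k^\top[\mathcal T]_k,\qquad[Q_{k+1}\mathcal T]_k=[\mathcal T]_k\bar R_k\bar R_k^\top. \tag{12}
$$
Since $\operatorname{col}L_k\subseteq\operatorname{col}\bar L_k$ and $\operatorname{col}R_k\subseteq\operatorname{col}\bar R_k$, we get $P_k\le P_{k-1}$ and $Q_k\le Q_{k+1}$. The second line of (3) gives $\mathcal S_k\subseteq\mathcal S_{k-1}$. This proves (a).

On the $k$th unfolding, $P_k$ multiplies from the left, while $Q_k$ and $Q_{k+1}$ multiply from the right. This proves (b).

The matrix $H=L_k^\top[\mathcal Y]_k\bar R_k$ has $r_k$ rows, so $H=H\widehat V_{k+1}\widehat V_{k+1}^\top$. Multiplying by $L_k$ on the left and by $\bar R_k^\top$ on the right gives $P_kQ_{k+1}\mathcal Y=P_kQ_k\mathcal Y$, which is (c). ∎

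### 6.2 Proof of Theorem 3.1

By symmetry, let $t$ be even.

**The error.** Put $\Delta_k=Q_{k+1}-Q_k$. The projections $Q_1,\Delta_1,\dots,\Delta_{d-1}$ have orthogonal ranges and sum to $I$. Hence
$$
\widehat{\mathcal X}^{(t+1)}-\mathcal X=Q_1\mathcal Z-\sum_{k=1}^{d-1}\Delta_k\mathcal X
$$
is an orthogonal sum. Lemma 3.1(b) gives $\Delta_k\mathcal X\in\mathcal S_k$, and (4) gives $P_k\Delta_k\mathcal X=-P_k\Delta_k\mathcal Z$. Applying (6) to each $\Delta_k\mathcal X$, we obtain
$$
(1-\theta_t^2)\|\widehat{\mathcal X}^{(t+1)}-\mathcal X\|_{\rm F}^2\le\|Q_1\mathcal Z\|_{\rm F}^2+\sum_{k=1}^{d-1}\|P_k\Delta_k\mathcal Z\|_{\rm F}^2. \tag{13}
$$
The first term on the right is $B^{(t+1)}$. Since $P_k\Delta_k=\Delta_kP_kQ_{k+1}$, the $k$th summand is at most $\|P_kQ_{k+1}\mathcal Z\|_{\rm F}^2=A_k^{(t+1)}$. This proves the second bound in (7).

**The noise.** By Lemma 3.1(b), $P_k\Delta_k$ is a projection with range inside those of $P_k$ and $\Delta_k$. So
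$$
\mathcal W=Q_1\mathcal Z+\sum_{k=1}^{d-1}P_k\Delta_k\mathcal Z
$$
is a projection of $\mathcal Z$, and the right side of (13) equals $\|\mathcal W\|_{\rm F}^2=\langle\mathcal Z,\mathcal W\rangle$.

Fix $1\le j\le d-1$. The terms of $\mathcal W$ with $k\ge j$ lie in the range of $P_j$, and all the others lie in the range of $Q_j$. A tensor in either range has $j$th unfolding of rank at most $r_j$. Thus $\operatorname{rank}[\mathcal W]_j\le2r_j$ for every $j$, and $\|\mathcal W\|_{\rm F}^2\le\xi\|\mathcal W\|_{\rm F}$. This completes (7).

Likewise, for $0\le k\le d-1$, the projection $P_kQ_{k+1}\mathcal Z$ lies in the range of $P_j$ when $j\le k$ and of $Q_j$ when $j>k$. Its norm is therefore at most $\xi$. This bounds $B^{(t+1)}$ (the case $k=0$) and each $A_k^{(t+1)}$.

**The angles.** Let $\mathcal T\in\mathcal S_k$ and $j\le k$. Then $\mathcal T\in\mathcal S_j$, so the columns of $\bar L_j^\top[\mathcal T]_j$ lie in $\operatorname{col}\widetilde U_j$. By (12),
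$$
\|P_j\mathcal T\|_{\rm F}^2=\|\widehat U_j^\top\bar L_j^\top[\mathcal T]_j\|_{\rm F}^2\ge(1-\delta_t^2)\|\bar L_j^\top[\mathcal T]_j\|_{\rm F}^2=(1-\delta_t^2)\|P_{j-1}\mathcal T\|_{\rm F}^2 .
$$
Iterating over $j\le k$ and comparing with (6) proves the first inequality in (8), and hence (9).

For the second inequality we may assume $\theta_t<1$. For $u\in\operatorname{col}[\mathcal X]_k$ and $w=\bar L_k^\top u$,
$$
\|\widehat U_k^\top w\|^2=\|L_k^\top u\|^2\ge(1-\theta_t^2)\|u\|^2\ge(1-\theta_t^2)\|w\|^2 .
$$
In particular $u\mapsto w$ is injective. When $\operatorname{rank}[\mathcal X]_k=r_k$, these vectors $w$ therefore fill $\operatorname{col}\widetilde U_k$, and $\|\sin\Theta(\widehat U_k,\widetilde U_k)\|\le\theta_t$.

If $\operatorname{rank}[\mathcal X]_k<r_k$, which does not occur in Section 4, then $\widetilde U_k$ is not unique. The second inequality in (8) then refers to the choice that completes the span of the $w$ by its orthogonal vectors in $\operatorname{col}\widehat U_k$, which adds only zero angles. Every other assertion holds for any choice. ∎

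### 6.3 Proof of Theorem 3.2

**Initialization.** The matrix $\bar L_j^\top[\mathcal X]_j$ has rank at most $r_j$. The definition of $\widehat U_j$ and Weyl's inequality give
$$
\|(I-\widehat U_j\widehat U_j^\top)\bar L_j^\top[\mathcal X]_j\|\le s_{r_j+1}(\bar L_j^\top[\mathcal Y]_j)+\eta_j\le2\eta_j. \tag{14}
$$
Let $\mathcal T\in\mathcal S_k$ with $\|\mathcal T\|_{\rm F}=1$, and let $j\le k$. Since $\mathcal T\in\mathcal S_j$, we can write $[\mathcal T]_j=[\mathcal X]_jN$ with $\|N\|_{\rm F}\le1/\lambda_j$. By (12),
$$
[(P_{j-1}-P_j)\mathcal T]_j=\bar L_j(I-\widehat U_j\widehat U_j^\top)\bar L_j^\top[\mathcal X]_jN .
$$
Hence
$$
\|(I-P_k)\mathcal T\|_{\rm F}^2=\sum_{j=1}^k\|(P_{j-1}-P_j)\mathcal T\|_{\rm F}^2\le4\sum_{j=1}^k\frac{\eta_j^2}{\lambda_j^2},
$$
which is the first bound in (10).

**From error to angle.** By symmetry, let $t$ be even. Since $\widehat{\mathcal X}^{(t)}=P_{d-1}\mathcal Y$ and $P_{d-1}\le P_k$, we have $(I-L_kL_k^\top)[\widehat{\mathcal X}^{(t)}]_k=0$. Any $u$ in (5) equals $[\mathcal X]_kv$ for some $v$ with $\|v\|\le1/\lambda$. Therefore
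$$
\|(I-L_kL_k^\top)u\|=\|(I-L_kL_k^\top)[\mathcal X-\widehat{\mathcal X}^{(t)}]_kv\|\le\|\widehat{\mathcal X}^{(t)}-\mathcal X\|_{\rm F}/\lambda,
$$
which is the second bound in (10).

**Induction.** The hypotheses give $\theta_0\le1/2$. If $\theta_t\le1/2$, then (7) gives $\|\widehat{\mathcal X}^{(t+1)}-\mathcal X\|_{\rm F}\le2\xi/\sqrt3$. Then (10) gives $\theta_{t+1}\le2/(3\sqrt3)<1/2$. ∎

### 6.4 Proof of Theorem 4.1

We apply Lemma 6.1 below with $x=2D$. Note that $x\le\ell D$, because $\ell\ge\log9>2$.

For $\xi$, take $\rho_k=2r_k$, so that $K\le4D$.

For $\eta_k$, choose unit vectors $u,v$ with $\eta_k=u^\top\bar L_k^\top[\mathcal Z]_kv$. Then $\eta_k=\langle\mathcal Z,\mathcal T\rangle$, where $[\mathcal T]_k=\bar L_kuv^\top$. This tensor has norm one and lies in the range of $P_{k-1}$. Thus $\operatorname{rank}[\mathcal T]_j\le r_j$ for $j<k$, and $\operatorname{rank}[\mathcal T]_k=1$. Merge the modes after the $k$th, and apply the lemma with dimensions $(p_1,\dots,p_k,q_k)$ and ranks $(r_1,\dots,r_{k-1},1)$. Here $K\le D+q_k$.

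These $d$ applications show that, outside an event of probability at most $de^{-2D}\le e^{-D}$,
$$
\xi^2\le40\,\ell\sigma^2D,\qquad\eta_k^2\le16\,\ell\sigma^2(D+q_k)\quad(1\le k\le d-1). \tag{15}
$$
By assumption, $\lambda_k^2\ge256\,d\ell\sigma^2(D+q_k)$. So (15) implies $\eta_k^2/\lambda_k^2\le1/(16d)$ and $\lambda^2\ge512\,\ell\sigma^2D\ge9\xi^2$. Theorem 3.2 now gives $\theta_t\le1/2$ and a squared error of at most $\frac43\xi^2\le54\,\ell\sigma^2D$. Theorem 3.1 gives $\delta_t\le\theta_t$ and $A_k^{(t)},B^{(t)}\le\xi^2$. ∎

### 6.5 Proof of Theorem 4.2

**A linear space of tensor trains.** Choose cores such that the $r_{k-1}p_k\times r_k$ matrix $[\mathcal G_k]_2$ and the $p_kr_k\times r_{k-1}$ matrix $[\mathcal G_k]_1^\top$ are injective for every $k$. By (2), each condition fails only on the zero set of a nonzero polynomial, so such cores exist. Let $\mathcal X_0$ be the resulting tensor. Grouping the factors of (1) on either side of position $k$ gives $[\mathcal X_0]_k=M_kN_k^\top$, where $M_0=N_d=1$ and
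$$
M_k=(I_{p_k}\otimes M_{k-1})[\mathcal G_k]_2,\qquad N_{k-1}=(N_k\otimes I_{p_k})[\mathcal G_k]_1^\top .
$$
All $M_k$ and $N_k$ are products of injective matrices, so $s_{r_k}([\mathcal X_0]_k)>0$.

Pick $i$ with $n=p_ir_{i-1}r_i\ge D/d$, and let the $i$th core vary. The map $G\mapsto(I_{p_i}\otimes M_{i-1})GN_i^\top$ is linear and injective. We thus obtain an $n$-dimensional space of tensors of the form (1) that contains $\mathcal X_0$.

**A hypercube in $\mathcal F$.** Let $\mathcal E_1,\dots,\mathcal E_n$ be an orthonormal basis of this space, and put
$$
\mathcal X_\omega=a\mathcal X_0+\sigma\sum_{j=1}^n\omega_j\mathcal E_j,\qquad\omega\in\{-1,1\}^n .
$$
By Weyl's inequality, $s_{r_k}([\mathcal X_\omega]_k)\ge a\,s_{r_k}([\mathcal X_0]_k)-\sigma\sqrt n$. Fix $a$ so large that every $\mathcal X_\omega$ belongs to $\mathcal F$.

**Estimating the signs.** Draw $\omega$ uniformly and observe $\mathcal Y=\mathcal X_\omega+\mathcal Z$. Then
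$$
y_j=\langle\mathcal Y-a\mathcal X_0,\mathcal E_j\rangle/\sigma=\omega_j+g_j,
$$
where the $g_j$ are independent standard normal variables. The pairs $(\omega_j,y_j)$ are independent of each other and of the component of $\mathcal Y$ orthogonal to all $\mathcal E_j$. Hence any function of $\mathcal Y$ estimates $\omega_j$ with mean squared error at least $c=\mathbb E\operatorname{Var}(\omega_1\mid y_1)$. This absolute constant is positive, since both signs have positive conditional probability at every value of $y_1$.

Given an estimator $\widehat{\mathcal X}$, put $\widehat\omega_j=\langle\widehat{\mathcal X}-a\mathcal X_0,\mathcal E_j\rangle/\sigma$. Bessel's inequality gives
$$
\mathbb E\|\widehat{\mathcal X}-\mathcal X_\omega\|_{\rm F}^2\ge\sigma^2\sum_{j=1}^n\mathbb E(\widehat\omega_j-\omega_j)^2\ge c\,\sigma^2n\ge c\,\sigma^2D/d .
$$
The largest risk over $\mathcal F$ is at least this average. ∎

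### 6.6 A Technical Lemma

**Lemma 6.1.** Let $\mathcal Z\in\mathbb R^{n_1\times\cdots\times n_m}$ satisfy (11). Let $\rho_0,\dots,\rho_m$ be positive integers with $\rho_0=\rho_m=1$, and put $K=\sum_{k=1}^mn_k\rho_{k-1}\rho_k$. For $x>0$, with probability at least $1-e^{-x}$,
$$
\langle\mathcal Z,\mathcal T\rangle^2\le8\sigma^2\big(K\log(1+4m)+x\big)
$$
simultaneously for all $\mathcal T$ with $\|\mathcal T\|_{\rm F}\le1$ and $\operatorname{rank}[\mathcal T]_k\le\rho_k$ for $1\le k\le m-1$.

*Proof.* Given matrices $G_k\in\mathbb R^{\rho_{k-1}n_k\times\rho_k}$, put $M_0=1$ and $M_k=(I_{n_k}\otimes M_{k-1})G_k$. Define a tensor $\tau(G)$ by $[\tau(G)]_m=M_m$. The map $\tau$ is linear in each $G_k$, and $\|\tau(G)\|_{\rm F}\le1$ on the set $\mathcal B=\{G:\|G_k\|\le1\text{ for all }k\}$.

Every $\mathcal T$ in the statement belongs to $\tau(\mathcal B)$. To see this, for $1\le k<m$ let $M_k$ be an orthonormal basis of $\operatorname{col}[\mathcal T]_k$, padded with zero columns to width $\rho_k$. Let $M_0=1$ and $M_m=[\mathcal T]_m$. By (3), the matrix $I_{n_k}\otimes M_{k-1}M_{k-1}^\top$ fixes $[\mathcal T]_k$, and hence fixes $M_k$. So $G_k=(I_{n_k}\otimes M_{k-1})^\top M_k$ has norm at most one and satisfies the recursion.

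Let $\mu$ be the maximum of $\langle\mathcal Z,\tau(G)\rangle$ over $\mathcal B$. Take a $1/(2m)$-net in each of the $m$ spectral-norm unit balls. By the volume bound, the product $\mathcal N$ of these nets can be chosen with at most $(1+4m)^K$ points. Move a maximizer into $\mathcal N$ one factor at a time. By multilinearity, each move changes the value by at most $\mu/(2m)$. Therefore $\mu\le2\max_{G\in\mathcal N}\langle\mathcal Z,\tau(G)\rangle$, and the Chernoff bound gives
$$
\mathbb P(\mu>2u)\le(1+4m)^Ke^{-u^2/(2\sigma^2)} .
$$
Take $u^2=2\sigma^2(K\log(1+4m)+x)$, and apply the resulting bound to both $\mathcal T$ and $-\mathcal T$. ∎

## References

Assouad, P. (1983). Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.*, 296:1021–1024.

Cai, J.-F., Li, J., and Xia, D. (2022). Provable tensor-train format tensor completion by Riemannian optimization. *Journal of Machine Learning Research*, 23. arXiv:2108.12163.

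Candès, E. J. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. *IEEE Transactions on Information Theory*, 57(4):2342–2359.

Han, R., Willett, R., and Zhang, A. R. (2022). An optimal statistical and computational framework for generalized tensor estimation. *The Annals of Statistics*, 50(1):1–29.

Holtz, S., Rohwedder, T., and Schneider, R. (2012). The alternating linear scheme for tensor optimization in the tensor train format. *SIAM Journal on Scientific Computing*, 34(2):A683–A713.

Lubich, C., Oseledets, I. V., and Vandereycken, B. (2015). Time integration of tensor trains. *SIAM Journal on Numerical Analysis*, 53(2):917–941.

Luo, Y., Raskutti, G., Yuan, M., and Zhang, A. R. (2021). A sharp blockwise tensor perturbation bound for orthogonal iteration. *Journal of Machine Learning Research*, 22(179):1–48.

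Oseledets, I. V. (2011). Tensor-train decomposition. *SIAM Journal on Scientific Computing*, 33(5):2295–2317.

Patarusau, A., Puchkin, N., Rakhuba, M., and Noskov, F. (2025). Dimension-free bounds for covariance estimation with tensor-train structure. arXiv:2510.08174.

Qin, Z., Wakin, M. B., and Zhu, Z. (2024). Guaranteed nonconvex factorization approach for tensor train recovery. *Journal of Machine Learning Research*, 25. arXiv:2401.02592.

Qin, Z. and Zhu, Z. (2024). Computational and statistical guarantees for tensor-on-tensor regression with tensor train decomposition. arXiv:2406.06002.

Rauhut, H., Schneider, R., and Stojanac, Ž. (2017). Low rank tensor recovery via iterative hard thresholding. *Linear Algebra and its Applications*, 523:220–262.

Zhang, A. and Xia, D. (2018). Tensor SVD: Statistical and computational limits. *IEEE Transactions on Information Theory*, 64(11):7311–7338.

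[ZZZW] Zhou, Y., Zhang, A. R., Zheng, L., and Wang, Y. (2022). Optimal high-order tensor SVD via tensor-train orthogonal iteration. *IEEE Transactions on Information Theory*, 68(6):3991–4019. Statement numbers refer to arXiv:2010.02482.
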